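\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\Z{\mathbb{Z}}
\newcommand\kk{\mathbf{k}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}

\title{Categorifications of orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\textbf{Abstract:} Khovanov and Sazdanovi\'c categorified $\Z[x]$ so that projective modules lift $x^n$ and standard modules lift $(x-1)^n$. We determine all sequences with a three-term recurrence that can replace $(x-1)^n$. Monic orthogonal polynomials can do so exactly when their recurrence coefficients form nondecreasing sequences of nonnegative integers. In every admissible case we construct a Koszul diagram algebra with Bernstein--Gelfand--Gelfand reciprocity.

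\tableofcontents

\section{Introduction}

In \cite{KS1}, M.~Khovanov and R.~Sazdanovi\'c realized $\Z[x]$ as the Grothendieck ring of a diagram algebra. Its indecomposable projective modules $P_n$ have classes $x^n$, its standard modules $M_n$ have classes $(x-1)^n$, and the Bernstein--Gelfand--Gelfand (BGG) reciprocity holds. They proposed to treat orthogonal polynomials in the same way. The Chebyshev polynomials of the second kind were done in \cite{KS2}, and the Hermite case was announced in \cite{KS1}, see also \cite{Sa}. Here we find the exact range of this program.

Let $p_0=1,p_1,p_2,\dots$ be given by $p_{-1}=0$ and
\begin{equation}\label{rec}
xp_n=p_{n+1}+b_np_n+\lambda_np_{n-1},
\end{equation}
with complex coefficients $b_0,b_1,\dots$ and $\lambda_1,\lambda_2,\dots$. By Favard's theorem, the monic orthogonal polynomial sequences are those with all $\lambda_n\ne0$.

Fix a field $\kk$. Consider a strict monoidal $\kk$-linear category with objects $0,1,2,\dots$, with $n\otimes m=n+m$ and finite-dimensional hom spaces. Let $A$ be the direct sum of its hom spaces, an algebra with idempotents $1_n$. We write $f:j\to n$ for $f\in1_nA1_j$, and all modules satisfy $N=\bigoplus 1_nN$. Let $I_n$ be the two-sided ideal generated by $1_0,\dots,1_n$, with $I_{-1}=0$, and put
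$$P_n=A1_n,\qquad M_n=P_n/I_{n-1}P_n,\qquad r(f)=f\otimes1_1,\qquad l(f)=1_1\otimes f.$$
A \emph{standard filtration} is a finite filtration with quotients among the $M_n$. The restriction $\Res N$ of a module has $1_n\Res N=1_{n+1}N$, with $A$ acting through $r$. The following definition lists properties of the algebra in \cite{KS1}.

\begin{definition}\label{def}
The algebra $A$ is a \emph{categorification of} $(p_n)$ if:
\begin{enumerate}
\item[(C1)] the $P_n$ are indecomposable and pairwise non-isomorphic, and $\dim1_nM_n=1$;
\item[(C2)] $A$ has a linear anti-involution $*$ with $1_n^*=1_n$ and $(f\otimes g)^*=f^*\otimes g^*$;
\item[(C3)] each $P_n$ has a standard filtration, and $x^n=\sum_j[P_n:M_j]\,p_j$;
\item[(C4)] each $\Res M_n$ has a standard filtration.
\end{enumerate}
\end{definition}

By (C1) and the Krull--Schmidt property, the Grothendieck ring $K_0(A)$ of finitely generated projective modules is $\Z[x]$, with $[P_n]=x^n$. Condition (C3) says that $[M_n]=p_n$. We shall see that (C1)--(C3) imply BGG reciprocity, and that (C4) lifts the recurrence (\ref{rec}) to a filtration. No grading, diagram basis or triangular decomposition is assumed.

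\begin{theorem}\label{main}
The sequence $(p_n)$ has a categorification if and only if all $b_n$ and $\lambda_n$ are nonnegative integers and at least one of the following holds:
\begin{enumerate}
\item[(i)] $b_0\le b_1\le b_2\le\cdots$ and $\lambda_1\le\lambda_2\le\lambda_3\le\cdots$;
\item[(ii)] $b_0=\lambda_1=0$.
\end{enumerate}
In that case $A$ can be chosen Koszul, with linear projective resolutions of its standard modules and resolutions of its simple modules $L_n$ by standard modules.
\end{theorem}

For orthogonal polynomials (ii) cannot occur, so (i) is the whole answer. The algebras of \cite{KS1} and \cite{KS2} are the cases $(b_n,\lambda_n)=(1,0)$ and $(0,1)$ of our construction. It also covers the following families:
\begin{itemize}
\item Hermite, $(b_n,\lambda_n)=(0,n)$;
\item Charlier, $(n+a,\,an)$ for an integer $a\ge1$;
\item Laguerre, $(2n+a+1,\,n(n+a))$ for an integer $a\ge0$.
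\end{itemize}
On the other hand, the monic Chebyshev polynomials of the first kind on $[-2,2]$ have $\lambda_1=2$ and $\lambda_2=1$. They admit no categorification in this sense, although they have one of a different kind \cite{QW}. In Section~\ref{mod} we modify our algebras so that the dimensions of hom spaces are the moments of the orthogonality functional.

Monotonicity of the coefficients is the hypothesis of Askey's theorem \cite{As} that the products $p_np_m$ expand nonnegatively. The differences of coefficients, which count our generators, appear as weights in the combinatorial proof of that theorem by de M\'edicis and Stanton \cite{MS}. Our bases and resolutions lift Viennot's weighted Motzkin paths and Favard tilings \cite{V}. The facts on standard filtrations in Section~\ref{fun} are the usual ones for highest weight categories, compare \cite{BS,SS}. We include their short proofs.

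Two further results of \cite{KS1} are not generalized here. We do not claim that our algebras are Noetherian, or that the tensor product of two standard modules has a standard filtration. For the latter property in other settings see \cite{FG}.

\section{The algebra of coupons and what it categorifies}\label{alg}

In this section the coefficients are nonnegative integers satisfying (i) or (ii). We draw the object $n$ as $n$ vertical lines and a generating morphism as a coupon, that is, a box with input and output lines. In a product $e'e$ the factor $e$ is applied first.

Assume (i), and put $b_{-1}=\lambda_0=0$. For each $j\ge0$ take
$$b_j-b_{j-1}\ \text{ coupons }\ j\to j+1\qquad\text{and}\qquad\lambda_{j+1}-\lambda_j\ \text{ coupons }\ j\to j+2.$$
These are the \emph{raising} coupons. For each raising coupon $g$ take also a \emph{lowering} coupon $g^*$ in the opposite direction. A \emph{letter} is a morphism $e=1_\alpha\otimes g\otimes1_\beta$ with $g$ a coupon. We write $\alpha=\alpha(e)$ and $\beta=\beta(e)$.

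Call a composable pair of letters $e'e$ \emph{reducible} if
\begin{itemize}
\item $e$ is raising and $e'$ is lowering, or
\item both are raising and $\beta(e')\le\beta(e)$, or
\item both are lowering and $\beta(e)\le\beta(e')$.
\end{itemize}
Call it \emph{joined} if some output of the coupon of $e$ is an input of the coupon of $e'$. Define $A$ as the algebra of the monoidal category generated by the coupons, with the relations
\begin{equation}\label{rel}
e'e=0\quad\text{for every reducible joined pair.}
\end{equation}
These relations are preserved by adding lines on either side and by the reflection $*$. So (C2) holds, and as an algebra $A$ is generated by the letters and idempotents, subject to (\ref{rel}) and the interchange law. With one raising coupon $0\to1$, relation (\ref{rel}) kills the floating arc of \cite{KS1}. With one raising coupon $0\to2$, it kills the circle and the zigzags, as in \cite{KS2}.

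If (ii) holds and (i) fails, take instead $b_j$ coupons $j\to j+1$ and $\lambda_{j+1}$ coupons $j\to j+2$, together with their reflections. Impose (\ref{rel}) and also $1_1\otimes g=0$ for every coupon $g$. In this case the word ``letter'' will refer only to those with $\alpha=0$. In both cases:
\begin{equation}\label{count}
\begin{gathered}
\text{among the letters with source $j$ and $\beta=0$,}\\
\text{exactly $b_j$ have target $j+1$ and $\lambda_{j+1}$ have target $j+2$.}
\end{gathered}
\end{equation}

A word in the letters is \emph{normal} if no two consecutive letters form a reducible pair. The idempotents count as empty words. Thus a raising word $e_k\cdots e_1$ is normal when $\beta(e_1)<\dots<\beta(e_k)$. A general normal word is a product $w'w^*$ of a normal raising word and a reflected one with the same source $j$. We call $j$ its \emph{width}.

\begin{prop}\label{basis}
The normal words form a basis of $A$. Those of width at most $j$ form a basis of $I_j$.
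\end{prop}

\begin{proof}
Assume (i). If a reducible pair is not joined, its coupons stand side by side. Conversely, for two coupons standing side by side, exactly one order of application is reducible. Which one it is depends only on their types and on which coupon is on the left. So the defining relations can be read as rewriting rules. A reducible pair becomes $0$ if it is joined, and otherwise we \emph{swap} its coupons by the interchange law.

A swap of coupons of different types decreases the number of pairs in which a raising coupon is applied before a lowering one. A swap of coupons of the same type preserves this number and decreases $\sum\alpha(e)$. Hence rewriting terminates. By the diamond lemma \cite{Be}, it remains to consider a word $e_3e_2e_1$ with both pairs reducible, and to bring its two rewritings to a common result. We refer to its coupons as $1,2,3$.

After a swap of either pair, the coupons $1$ and $3$ form a reducible pair. This is clear if $e_1$ is raising and $e_3$ is lowering. Otherwise all three letters have the same type, and by reflection we may assume they are raising. Then $\beta(e_3)\le\beta(e_2)\le\beta(e_1)$, and a swap does not change $\beta$ for coupon $3$ and does not decrease it for coupon $1$.

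If both pairs are joined, both rewritings give $0$.

Suppose that exactly one pair is joined. By reflection we may assume it is $e_2e_1$. Swap $3$ past $2$. If $3$ is now joined to $1$, we get $0$. Otherwise swap $3$ past $1$. Since $1$ and $2$ share a line, $3$ lies on the same side of both. The two swaps therefore change only the number of lines on that side of $1$ and $2$. This pair is still reducible and joined, and we again get $0$.

Suppose that neither pair is joined. If $1$ and $3$ are on opposite sides of $2$, they are not joined after either swap. If they are on the same side, their relative position is the same after either swap. So either both rewritings lead to $0$, or the three coupons stand side by side. In the latter case both rewritings lead, in three swaps, to the word that applies them in the reverse order. This proves the first statement under (i).

In the construction for (ii), every coupon has an input and an output. Both sides of every interchange relation then contain a factor with $\alpha\ge1$ and vanish. Moreover, any two consecutive letters with $\alpha=0$ are joined. The remaining relations just set the reducible pairs to zero, so the first statement holds here too.

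Finally, a swap never increases the smallest object through which a word passes. This gives the second statement.
\end{proof}

Let $c_{n,j}$ be the number of normal raising words $j\to n$. Only the first letter applied in such a word can have $\beta=0$. Hence every normal raising word $j\to n+1$ factors uniquely as
\begin{equation}\label{fact}
r(w')\,w,
\end{equation}
where $w$ is either $1_j$ (if $j\ge1$) or a raising letter with $\beta=0$, and $w'$ is an arbitrary normal raising word with the appropriate source and target. By (\ref{count}),
$$c_{n+1,j}=c_{n,j-1}+b_jc_{n,j}+\lambda_{j+1}c_{n,j+1}.$$
This is the recurrence for weighted Motzkin paths. Comparing it with (\ref{rec}) gives
\begin{equation}\label{expand}
x^n=\sum_jc_{n,j}\,p_j.
\end{equation}

\begin{theorem}\label{exist}
The algebra $A$ is a categorification of $(p_n)$. Moreover, with $M_{-1}=0$,
$$[P_n:M_j]=c_{n,j},\qquad\Res M_j\cong M_{j-1}\oplus M_j^{b_j}\oplus M_{j+1}^{\lambda_{j+1}}.$$
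\end{theorem}

\begin{proof}
Grade $A$ by the number of letters. The algebra $1_nA1_n$ is finite-dimensional with degree zero part $\kk$, hence local. A composition $n\to m\to n$ with $m\ne n$ has positive degree, so $P_n\not\cong P_m$. By Proposition~\ref{basis}, the normal raising words with source $j$ form a basis of $M_j$. This gives (C1).

For each normal raising word $w:j\to n$, right multiplication by $w^*$ maps $M_j$ to $I_jP_n/I_{j-1}P_n$. The direct sum of these $c_{n,j}$ maps is a bijection on bases. Together with (\ref{expand}) this gives (C3).

Rewriting preserves the set of coupons in a word, so lowering letters act by zero on standard modules. Each $w:j\to m+1$ as in (\ref{fact}) therefore defines a homomorphism $M_m\to\Res M_j$, $w'\mapsto r(w')w$. By uniqueness of the factorization, the sum of these maps is an isomorphism. This gives (C4).
\end{proof}

\section{Functors}\label{fun}

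\begin{center}\textbf{Restriction, induction and the three-term recurrence}\end{center}
\medskip

Let $A$ now be any categorification of $(p_n)$, and put $c_{n,j}=[P_n:M_j]$. Denote by ${}_jM=1_jA/1_jI_{j-1}$ the right standard module, which is the reflection of $M_j$. Let $L_n$ be the one-dimensional simple quotient of $P_n$, and ${}_nL$ its reflection. As in \cite{KS1}, $[N:L_n]$ means $\dim1_nN$.

\begin{lemma}\label{layers}
If $N$ has a standard filtration, then the action of $A$ induces isomorphisms
$$M_m\otimes_\kk1_m(N/I_{m-1}N)\ \cong\ I_mN/I_{m-1}N.$$
In particular, $[N:M_m]=\dim1_m(N/I_{m-1}N)$.
\end{lemma}

\begin{proof}
The kernel of $P_m\to M_m$ is generated by its components at objects $i<m$, and $1_iM_j=0$ for $i<j$. Hence $\Ext^1(M_m,M_j)=0$ for $j\ge m$. So the filtration can be rearranged into $0=N_{-1}\subset N_0\subset N_1\subset\cdots$, with $N_m/N_{m-1}$ a direct sum of copies of $M_m$. The module $N_m$ is generated at objects $\le m$, and $N/N_m$ vanishes at these objects. Thus $N_m=I_mN$. The claim follows since $\dim1_mM_m=1$.
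\end{proof}

Applied to the modules $P_n$, the lemma gives an isomorphism of bimodules
\begin{equation}\label{cell}
I_j/I_{j-1}\cong M_j\otimes_\kk{}_jM,
\end{equation}
and the BGG reciprocity
$$[P_n:M_j]=\dim{}_jM1_n=\dim1_nM_j=[M_j:L_n].$$

Define a right module $T_n$ and vector spaces $W_{n,j}$ by
$$T_n=1_{n+1}\bigl(A/r(I_{n-1})A\bigr),\qquad W_{n,j}=(T_n/T_nI_{j-1})1_j=1_n(\Res M_j/I_{n-1}\Res M_j).$$
We write $[f]\in W_{n,j}$ for the class of $f:j\to n+1$, and set
$$B_n=W_{n,n},\qquad\Lambda_n=W_{n,n-1}.$$

\begin{prop}\label{W}
\begin{enumerate}
\item[(a)] We have $\dim W_{n,n+1}=1$, $\dim B_n=b_n$ and $\dim\Lambda_n=\lambda_n$. All other $W_{n,j}$ are zero.
\item[(b)] $I_n\Res M_j/I_{n-1}\Res M_j\cong M_n\otimes W_{n,j}$, with $r(g)f$ corresponding to $g\otimes[f]$. In particular, $r$ induces injections $M_j\to\Res M_{j+1}$, and likewise for right modules.
\item[(c)] $T_nI_j/T_nI_{j-1}\cong W_{n,j}\otimes{}_jM$, with $fh$ corresponding to $[f]\otimes h$.
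\end{enumerate}
\end{prop}

\begin{proof}
The isomorphism in (b) is Lemma~\ref{layers} for $\Res M_j$. The map induced by $r$ is the inclusion of the lowest layer. Counting dimensions gives $c_{m+1,j}=\sum_nc_{m,n}\dim W_{n,j}$, so
$$\sum_nc_{m,n}\,xp_n=x^{m+1}=\sum_nc_{m,n}\sum_j(\dim W_{n,j})\,p_j.$$
The matrix $(c_{m,n})$ is unitriangular. Hence $xp_n=\sum_j(\dim W_{n,j})p_j$, which is (a).

In (c), multiplication gives surjections from the right side to the left side. Since $\Res$ is exact, $\Res P_i$ has a standard filtration. By Lemma~\ref{layers},
$$\dim T_n1_i=[\Res P_i:M_n]=\sum_jc_{i,j}\dim W_{n,j}=\sum_j\dim(W_{n,j}\otimes{}_jM1_i).$$
So all these surjections are isomorphisms.
\end{proof}

Part (a) shows that the coefficients in (\ref{rec}) must be nonnegative integers.

The left adjoint $\Ind$ of $\Res$ is the tensor product with the bimodule $\bigoplus_{n\ge1}A1_n$, on which $A$ acts from the right through $r$. It takes $P_n$ to $P_{n+1}$, so it lifts multiplication by $x$.

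\begin{prop}\label{ind}
The higher derived functors of $\Ind$ vanish on $M_n$, and there are exact sequences
$$0\to K_n\to\Ind M_n\to M_{n+1}\to0,\qquad0\to M_{n-1}^{\lambda_n}\to K_n\to M_n^{b_n}\to0.$$
\end{prop}

\begin{proof}
By right exactness, $\Ind M_n$ is the reflection of $T_n$. So the sequences come from Proposition~\ref{W}(c).

As a right module, the inducing bimodule is the direct sum of the reflections of the modules $\Res P_i$. It therefore suffices to show that $\Tor_s({}_jM,M_n)=0$ for $s>0$. By (C3) and induction on $n$, the module $M_n$ has a finite projective resolution involving only $P_m$ with $m<n$ in positive degrees. For $j\ge n$ these terms are killed by ${}_jM\otimes_A-$. The case $j\le n$ follows by reflection.
\end{proof}

\medskip
\begin{center}\textbf{Resolutions of standard and simple modules}\end{center}
\medskip

We return to the algebra of Section~\ref{alg}, graded by the number of letters. A resolution is \emph{linear} if its $i$-th term is generated in degree $i$. Define nonnegative integers $F(n,m,i)$ by
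$$\pi_n=\sum_{m,i}F(n,m,i)\,x^mt^i,\qquad\pi_{-1}=0,\quad\pi_0=1,\quad\pi_{n+1}=(x+tb_n)\pi_n+t\lambda_n\pi_{n-1}.$$
They count Favard tilings of $n$ cells with $m$ blank cells and $i$ colored monomers and dominoes. Setting $t=-1$ gives $p_n$.

\begin{prop}\label{resM}
The module $M_n$ has a linear projective resolution with $i$-th term $\bigoplus_mP_m^{F(n,m,i)}$.
\end{prop}

\begin{proof}
We use induction on $n$, starting from $M_0=P_0$. By Proposition~\ref{ind}, applying $\Ind$ to the resolution of $M_n$ gives a linear resolution of $\Ind M_n$, counted by $x\pi_n$. The spaces $B_n$ and $\Lambda_n$ are spanned by single letters, so the standard modules that make up $K_n$ are generated in degree one. The horseshoe lemma gives a resolution of $K_n$ with $i$-th term generated in degree $i+1$, counted by $b_n\pi_n+\lambda_n\pi_{n-1}$. The cone of a lift of $K_n\to\Ind M_n$ is the required resolution of $M_{n+1}$.
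\end{proof}

The next argument follows Zhou's principle \cite{Z} that Koszulity of half of a diagram algebra produces BGG resolutions.

\begin{cor}\label{koszul}
The module $L_n$ has a linear resolution by standard modules with $i$-th term $\bigoplus_mM_m^{F(m,n,i)}$. The algebra $A$ is Koszul.
\end{cor}

\begin{proof}
Let $A^\uparrow$ and $A^\downarrow$ be the subalgebras spanned by raising words and by lowering words. By Proposition~\ref{basis}, $A$ is projective as a right $A^\downarrow$-module, and $A\otimes_{A^\downarrow}L_m=M_m$. Using $*$ we get
$$\Tor_i^{A^\uparrow}({}_mL,L_n)\cong\Tor_i^{A^\downarrow}({}_nL,L_m)\cong\Tor_i^A({}_nL,M_m).$$
By Proposition~\ref{resM}, this space has dimension $F(m,n,i)$ and lies in degree $i$. This determines the terms of the minimal graded projective resolution of $L_n$ over $A^\uparrow$. Now $A^\uparrow$ is also the quotient of $A$ by the lowering letters, and its indecomposable projective modules become the $M_m$ over $A$. This gives the first claim.

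Resolve each term of this resolution by Proposition~\ref{resM}. The resulting spectral sequence shows that $\Tor^A_i({}_mL,L_n)$ lies in degree $i$. So $A$ is Koszul.
\end{proof}

For $p_n=(x-1)^n$ we have $\pi_n=(x+t)^n$, and these resolutions have the binomial multiplicities found in \cite{KS1}.

\section{Monoidal structure}

Let $A$ be any categorification of $(p_n)$, and assume that $(b_0,\lambda_1)\ne(0,0)$. So far we have only added lines on the right. The map $l$, which adds a line on the left, commutes with $r$ and $*$ and takes $I_j$ into $I_{j+1}$. It therefore induces maps $W_{n,j}\to W_{n+1,j+1}$. The following result completes the proof of Theorem~\ref{main}.

\begin{theorem}\label{inj}
The maps $l:B_n\to B_{n+1}$ for $n\ge0$ and $l:\Lambda_n\to\Lambda_{n+1}$ for $n\ge1$ are injective.
\end{theorem}

We shall use (C1) in the following form.
\begin{itemize}
\item[(N)] \emph{Let $j\le n$. A morphism $j\to n$ or $n\to j$ that factors through an object $m>n$ belongs to $I_{n-1}$.}
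\end{itemize}
This is trivial for $j<n$. For $j=n$, the ideal $1_nI_{n-1}1_n$ has codimension one in the local algebra $1_nA1_n$, so it is the radical. A morphism outside it that factored through $m$ would make $P_n$ a direct summand of $P_m$.

\begin{lemma}\label{B0}
The map $l:B_0\to B_1$ is injective.
\end{lemma}

\begin{proof}
Suppose that $f:0\to1$ is nonzero and $[l(f)]=0$. Then
$$l(f)=r(g)+\sum e_i'e_i''$$
with $g:0\to1$, $e_i':0\to2$ and $e_i'':1\to0$. Multiply on the left by $r(f^*)$. Since $f^*g=0$ by (N), we get $ff^*=\sum r(f^*)e_i'e_i''$. By (\ref{cell}), there is $e:0\to2$ with $f=r(f^*)e$. Its reflection is $f^*=e^*r(f)$. The endomorphism $Z=r(e^*)l(e)$ of the object $1$ is nilpotent by (N). But
$$Zf=r(e^*)(f\otimes e)=r(e^*r(f))\,e=r(f^*)e=f,$$
a contradiction.
\end{proof}

We now fix a nonzero morphism $u:0\to2$. If $b_0>0$, take $u=v\otimes v=r(v)v$ for a nonzero $v:0\to1$. It is nonzero by Proposition~\ref{W}(b). If $b_0=0$, then $\dim1_2A1_0=\lambda_1>0$, and any nonzero $u$ will do. Put
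$$d=u^*,\qquad u_n=u\otimes1_n,\qquad d_n=d\otimes1_n.$$
By Proposition~\ref{W}(b), $u_n$ is nonzero in $M_n$ and $d_n$ is nonzero in ${}_nM$.

We use $d$ and $u$ to bend the leftmost line of a morphism. For $g:j\to m+1$ and $h:j+1\to m$ set
$$\phi(g)=d_m\,l(g):j+1\to m,\qquad\psi(h)=l(h)\,u_j:j\to m+1.$$
Then $\psi(h)=\phi(h^*)^*$. The interchange law gives the following identities, in which $f:j\to m$:
\begin{align*}
\phi(gg')&=\phi(g)\,l(g'),&\phi(r(g))&=r(\phi(g)),&\phi(l(f))&=f\,d_j,\\
\psi(h'h)&=l(h')\,\psi(h),&\psi(r(h))&=r(\psi(h)),&\psi(l(f))&=u_m\,f.
\end{align*}

Call $n$ \emph{free} if $u_n\notin l(I_n)M_n$. Call $n$ \emph{inert} if $\phi(g)\in I_{n-1}$ for all $g:j\to n+1$ with $j\le n$. Equivalently, $\psi(h)\in I_{n-1}$ for all $h:n+1\to j$ with $j\le n$. By (N), only $j=n$ needs to be checked.

\begin{lemma}\label{two}
If $n\ge1$ is free or inert, then $l$ is injective on $\Lambda_n$ and on $B_n$.
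\end{lemma}

\begin{proof}
\emph{The space $\Lambda_n$.} Suppose that $f:n-1\to n+1$ has $[f]\ne0$ and $[l(f)]=0$. Proposition~\ref{W} gives $T_{n+1}I_{n-1}=0$, so $l(f)$ vanishes in $T_{n+1}$. That is,
$$l(f)=\sum r(g_i)h_i,\qquad g_i:j_i\to n+1,\quad j_i\le n.$$

If $n$ is inert, apply $\phi$. We get $fd_{n-1}=\sum r(\phi(g_i))\,l(h_i)$, which vanishes in $T_n$. But the class of $fd_{n-1}$ in Proposition~\ref{W}(c) is $[f]\otimes d_{n-1}\ne0$.

If $n$ is free, apply $\psi$. We get $r(u_n)f=\sum r(l(g_i))\,\psi(h_i)$. The top layer of $\Res M_{n-1}$ is $M_n\otimes\Lambda_n$, so there is a homomorphism $\Xi:\Res M_{n-1}\to M_n$ with $\Xi(f)=1_n$. Then
$$u_n=\sum l(g_i)\,\Xi(\psi(h_i))\in l(I_n)M_n,$$
a contradiction.

\emph{The space $B_n$.} Suppose that $f:n\to n+1$ has $[f]\ne0$ and $[l(f)]=0$. Then
$$l(f)=r(g)+\sum e_i'e_i'',\qquad g:n\to n+1,\quad e_i'':n+1\to j_i,\quad j_i\le n.$$

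If $n$ is inert, apply $\psi$. All $\psi(e_i'')$ lie in $I_{n-1}$, so $r(u_n)f=r(\psi(g))$ in $\Res M_n$. The right side lies in $I_{n-1}\Res M_n$, because $\psi(g)$ has source $n-1$. But the class of the left side in Proposition~\ref{W}(b) is $u_n\otimes[f]\ne0$.

If $n$ is free, apply $\phi$:
$$fd_n=r(\phi(g))+\sum\phi(e_i')\,l(e_i'').$$
The left side is in $I_n$, and so is each $\phi(e_i'):j_i+1\to n+1$, by (N). Hence $r(\phi(g))\in I_n$. As $r$ is injective on ${}_nM$, we get $\phi(g)\in I_{n-1}$, so $r(\phi(g))$ vanishes in $T_n$. By Proposition~\ref{W}(c), there is a homomorphism of right modules $\Xi:T_nI_n\to{}_nM$ with $\Xi(f)=1_n$. Then
$$d_n=\sum\Xi(\phi(e_i'))\,l(e_i'')\in{}_nM\,l(I_n).$$
The reflection of this relation contradicts freeness.
\end{proof}

\begin{lemma}\label{dich}
Every $n\ge1$ is free or inert.
\end{lemma}

\begin{proof}
\emph{Step 1.} Suppose that for some $n$ we have
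\begin{equation}\label{dn}
d_n\equiv l(d')+\sum v_i\,l(g_i)\pmod{I_{n-1}},
\end{equation}
with $d':n+1\to n-1$ and $v_i,g_i:n+1\to n$. Let $h:n\to n+1$. By (N), each $g_ih$ is a sum of products $y'y''$ with $y':j\to n$ and $j\le n-1$. Each $v_i\,l(y')$ lies in $I_{n-1}$, again by (N). Therefore
\begin{equation}\label{phi}
\phi(h)\equiv l(d'h)\pmod{I_{n-1}}.
\end{equation}
In particular, $n$ is inert if (\ref{dn}) holds with $d'=0$. Applying $r$ to such a relation shows that all larger $n$ are inert too.

If $b_0>0$, then $d_0=v^*l(v^*)$ is such a relation, and we are done. So let $b_0=0$. Then $1_1A1_0=0$, and hence $0$ is free. If all $n$ are free, there is nothing to prove. Otherwise let $m\ge1$ be the least integer that is not free. Reflecting the relation $u_m\in l(I_m)M_m$ gives (\ref{dn}) for $n=m$. It suffices to show that $l(d')$ can be absorbed into the sum.

\emph{Step 2.} The map $l:1_mM_{m-1}\to1_{m+1}M_m$ is injective. Indeed, the exact sequences
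$$0\to1_jM_{j-1}\xrightarrow{\ r\ }1_{j+1}M_j\to B_j\to0$$
are compatible with $l$. For $j\le m-1$, the map $l$ is injective on $B_j$ by Lemmas~\ref{B0} and~\ref{two}. The claim follows by induction on $j$.

\emph{Step 3.} Write $d_m=l(d')+\sum v_i\,l(g_i)+E$ with $E\in I_{m-1}$. We have $\psi(d_m)=z\otimes1_m$, where $z=(1_1\otimes d)(u\otimes1_1)$. By (N), $z$ lies in $1_1I_01_1$, which is zero. So applying $\psi$ gives
$$0=u_{m-1}d'+\sum\psi(v_i)\,g_i+\psi(E).$$
Here $\psi(E)\in l(I_{m-1})A$. By the reflection of (\ref{phi}), $\psi(v_i)=l(v_id'^*)+\eta_i$ with $\eta_i\in I_{m-1}$, and $v_id'^*$ has source $m-1$. Thus
\begin{equation}\label{Om}
0=u_{m-1}d'+\sum\eta_ig_i+\Omega,\qquad\Omega\in l(I_{m-1})A.
\end{equation}
In particular, $\Omega\in I_{m-1}$.

We claim that $\Omega\in l(I_{m-1})I_{m-1}$. Let $y_s:m-1\to m$ represent a basis of $1_mM_{m-1}$. Then $\Omega=\sum l(y_s)\omega_s+\Omega'$, where $\omega_s:m+1\to m$ and $\Omega'$ is a sum of products $l(y)\omega$ in which $y$ has source at most $m-2$. In each such product $\omega$ has target at most $m-1$, so $\Omega'\in l(I_{m-1})I_{m-1}$. By (\ref{cell}), $\sum l(y_s)\otimes\omega_s=0$ in $M_m\otimes{}_mM$. The $l(y_s)$ are linearly independent in $M_m$ by Step 2. Hence all $\omega_s$ lie in $I_{m-1}$, which proves the claim.

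\emph{Step 4.} Since $m-1$ is free, there is a linear form $\xi$ on $1_{m+1}M_{m-1}$ that vanishes on $1_{m+1}\,l(I_{m-1})M_{m-1}$ and has $\xi(u_{m-1})=1$. Through (\ref{cell}) it defines a homomorphism of right modules
$$\Pi=\xi\otimes\mathrm{id}:1_{m+1}I_{m-1}\to{}_{m-1}M,$$
which kills $\Omega$ by Step 3. Applying $\Pi$ to (\ref{Om}) gives $d'=-\sum\Pi(\eta_i)g_i$ in ${}_{m-1}M$. Choose $\gamma_i:m\to m-1$ representing $\Pi(\eta_i)$. Then $l(d')\equiv-\sum l(\gamma_i)\,l(g_i)$ modulo $I_{m-1}$, and so
$$d_m\equiv\sum\bigl(v_i-l(\gamma_i)\bigr)\,l(g_i)\pmod{I_{m-1}}.$$
By Step 1, all $n\ge m$ are inert.
\end{proof}

The three lemmas prove Theorem~\ref{inj}. Together with Proposition~\ref{W}(a), it gives the necessity in Theorem~\ref{main}. The sufficiency and the additional properties are Theorem~\ref{exist}, Proposition~\ref{resM} and Corollary~\ref{koszul}.

\section{A modification of $A$}\label{mod}

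In any categorification, $\dim\Hom(P_n,P_m)=\sum_jc_{n,j}c_{m,j}$, so the hom pairing makes the $p_n$ orthonormal. The moment functional $\mathcal L$ of an orthogonal sequence has different norms:
$$\mathcal L(p_ip_j)=\delta_{ij}\,\lambda_1\cdots\lambda_j.$$
To recover it, we give up the condition $\dim1_nM_n=1$.

Assume that the coefficients are nonnegative integers satisfying (i), with $\lambda_1\ge1$. To the coupons of Section~\ref{alg} add \emph{flat} coupons fixed by $*$. There are $\lambda_1-1$ of shape $1\to1$, and $\lambda_s-\lambda_{s-1}$ of shape $s\to s$ for each $s\ge2$. On $n$ lines there are then $\lambda_i-1$ flat letters whose coupon ends on the $i$-th line from the left.

Declare $e'e$ reducible also when $e$ is raising and $e'$ is flat, and when $e$ is flat and $e'$ is lowering. Extend (\ref{rel}) to these pairs. Require that any two flat letters on the same object commute, and that their product is zero if their coupons end on the same line. Call the resulting algebra $\widetilde A$, and define $I_n$, $P_n$ and $M_n$ as before.

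The subalgebra $H_j$ generated by the flat letters on $j$ lines acts on $M_j$ from the right. Let $\overline M_j$ be the quotient of $M_j$ by the action of these letters.

\begin{theorem}
The modules $P_n$ over $\widetilde A$ are indecomposable and pairwise non-isomorphic, and they have standard filtrations. We have $K_0(\widetilde A)\cong\Z[x]$, with $[P_n]=x^n$ and $[M_n]=p_n$. Moreover,
$$[P_n:M_j]=[\overline M_j:L_n],\qquad\dim\Hom(P_n,P_m)=\mathcal L(x^{n+m}).$$
\end{theorem}

\begin{proof}
Add two rewriting rules for a pair $e'e$ of flat letters. It becomes $0$ if $\beta(e')=\beta(e)$, and it becomes $ee'$ if $\beta(e')<\beta(e)$. Order the types as lowering, flat, raising. Every swap decreases, lexicographically, the triple formed by the number of pairs of types applied out of this order, the sum $\sum\alpha(e)$, and the number of pairs of flat letters applied out of order. So rewriting terminates.

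An overlap containing at most one flat letter is resolved exactly as in Proposition~\ref{basis}. If a flat letter is present, the first and last letters have different types, so they become a reducible pair after either swap. Three flat letters give $0$ if two of them end on the same line, and otherwise give their ordered product.

Consider two flat letters together with a raising or lowering one. Both rewritings lead to $0$ if the flat coupons end on the same line, or if one of them shares a line with the third coupon. Otherwise the third coupon passes both flat ones without changing the order of their last lines, and both rewritings lead to the same word.

Thus $\widetilde A$ has a basis of words $w'yw^*$. Here $w$ and $w'$ are normal raising words with a common source $j$, and $y$ is a product of flat letters on $j$ lines with at most one coupon ending on each line. There are $\lambda_1\cdots\lambda_j$ such products $y$, and they form a basis of $H_j$. The words with source $j$ of the form $w'y$ are a basis of $M_j$, and the words $w'$ are a basis of $\overline M_j$.

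As in Theorem~\ref{exist}, the grading shows that the $P_n$ are indecomposable and pairwise non-isomorphic, and the basis gives $I_jP_n/I_{j-1}P_n\cong M_j^{c_{n,j}}$. Hence $[M_n]=p_n$ by (\ref{expand}), and $[P_n:M_j]=c_{n,j}=\dim1_n\overline M_j$. Finally,
$$\dim\Hom(P_n,P_m)=\sum_jc_{n,j}c_{m,j}\,\lambda_1\cdots\lambda_j=\mathcal L(x^n\cdot x^m).\qedhere$$
\end{proof}

For example, the Hermite polynomials give hom spaces of dimension $(n+m-1)!!$ for $n+m$ even. The Laguerre polynomials with $a=0$ give $(n+m)!$, and the Charlier polynomials with $a=1$ give the Bell numbers. Theorem~\ref{inj} uses $\dim1_nM_n=1$, and we do not claim a converse for categorifications of this modified kind.

\begin{thebibliography}{KS2}

\bibitem[As]{As} R.~Askey, \emph{Linearization of the product of orthogonal polynomials}, in: Problems in Analysis, Princeton Univ. Press, 1970, 131--138.

\bibitem[Be]{Be} G.~Bergman, \emph{The diamond lemma for ring theory}, Adv. Math. 29 (1978), 178--218.

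\bibitem[BS]{BS} J.~Brundan and C.~Stroppel, \emph{Semi-infinite highest weight categories}, Mem. Amer. Math. Soc. 293 (2024).

\bibitem[FG]{FG} J.~Flake and J.~Gruber, \emph{Monoidal Ringel duality and monoidal highest weight envelopes}, arXiv:2512.19558.

\bibitem[KS1]{KS1} M.~Khovanov and R.~Sazdanovi\'c, \emph{Categorifications of the polynomial ring}, arXiv:1101.0293.

\bibitem[KS2]{KS2} M.~Khovanov and R.~Sazdanovi\'c, \emph{Diagrammatic categorification of the Chebyshev polynomials of the second kind}, arXiv:2003.11664.

\bibitem[MS]{MS} A.~de M\'edicis and D.~Stanton, \emph{Combinatorial orthogonal expansions}, Proc. Amer. Math. Soc. 124 (1996), 469--473.

\bibitem[QW]{QW} H.~Queffelec and P.~Wedrich, \emph{Extremal weight projectors}, Math. Res. Lett. 25 (2018).

\bibitem[Sa]{Sa} R.~Sazdanovi\'c, \emph{Categorification of knot and graph polynomials and the polynomial ring}, Ph.D. thesis, George Washington University, 2010.

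\bibitem[SS]{SS} S.~Sam and A.~Snowden, \emph{The representation theory of Brauer categories I: triangular categories}, arXiv:2006.04328.

\bibitem[V]{V} G.~Viennot, \emph{Une th\'eorie combinatoire des polyn\^omes orthogonaux g\'en\'eraux}, lecture notes, Universit\'e du Qu\'ebec \`a Montr\'eal, 1983.

\bibitem[Z]{Z} F.~Zhou, \emph{BGG resolutions, Koszulity, and stratifications, part I: the nilBrauer algebra}, arXiv:2402.06890.

\end{thebibliography}

\end{document}
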